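\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\lie}{\mathfrak{n}}
\newcommand{\bdry}{\partial G}
\newcommand{\closure}{\operatorname{cl}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\begin{document}

\title[Groups with finitely many horoballs]
{A group with finitely many horoballs up to translation is virtually abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Cayley graph of a finitely generated group has finitely many
horoballs up to translation if and only if the group is virtually abelian.
This answers a question of Epperlein and Meyerovitch.
We also show that a group is virtually nilpotent as soon as each of its
horofunctions is fixed by an element on which it does not vanish.
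The generating set is arbitrary and need not be symmetric.
\end{abstract}

\maketitle

\section{Introduction}

A large ball in a Cayley graph, viewed from a point near its edge, looks like
a horoball, that is, a sublevel set of a horofunction. The group permutes its
horoballs by left translation, and the number of orbits measures how many
different local shapes large balls can have.

For $\Z^d$, the horofunction boundary was studied by Rieffel~\cite{rieffel}
and described by Develin~\cite{develin}. Its orbits correspond to the proper
faces of the convex hull of the generators, and there are only finitely many
shapes. Epperlein and Meyerovitch met horoballs in their study of iterated
Minkowski products, and asked which Cayley graphs have finitely many of them
up to translation~\cite[Question~2.7]{em}. We answer this question completely.

Let $G$ be a group, and let $S$ be a finite set generating $G$ as a monoid.
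We call a horofunction $h$ \emph{periodic} if it is fixed by some $u\in G$
with $h(u)\neq0$.

\begin{theorem}
\label{thm:main}
For the Cayley graph of $G$ with respect to $S$, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is virtually abelian;
\item[(ii)] there are finitely many horoballs up to translation;
\item[(iii)] there are finitely many orbits of horofunctions, and every
horofunction is periodic.
\end{itemize}
\end{theorem}

In particular, (ii) does not depend on the generating set. One step of the
proof needs no assumption on the number of orbits, so we state it separately.

\begin{theorem}
\label{thm:periodic}
If every horofunction is periodic, then $G$ is virtually nilpotent.
\end{theorem}

These results belong to a line of work, going back to
Karlsson~\cite{karlsson}, that seeks algebraic consequences of having a small
horofunction boundary. Tointon and Yadin~\cite{ty} considered graphs of linear
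growth, and Bodart, Ron-George and Yadin~\cite{bry} proved that a group with
finitely many Busemann points is virtually cyclic. Bodart and Tashiro
conjecture that a group is virtually abelian exactly when it has a Cayley
graph with countable horofunction boundary~\cite{bt}; see also~\cite{ry}, which
reports that they expected to prove countability for virtually abelian groups.
That direction follows from Theorem~\ref{thm:main}. Condition~(iii) is a priori
stronger than countability, and we do not settle the other direction of their
conjecture.

The main implication is (ii)$\Rightarrow$(i). We first show that a horoball
can be recovered from its $1$-neighbourhood, which gives (iii). A Baire
category argument then gives polynomial growth. The nilpotent case takes the
most work, because we have no description of the geodesics of a general
nilpotent group. Instead, we move the centre of the balls, and deduce that
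every horofunction is at bounded distance from one whose periods include a
whole conjugacy class of a finite-index subgroup. Unless the group is
virtually abelian, this contradicts the Poincar\'e--Hopf theorem.

\section{Horofunctions and Horoballs}

Both theorems are trivial for finite groups, so we assume that $G$ is infinite.
Let $|g|$ be the length of a shortest word in $S$ representing $g$, and write
\begin{align*}
d(x,y):=|x^{-1}y| \qquad\text{and}\qquad B_n:=\{g\in G\mid |g|\le n\}.
\end{align*}
Although $d$ need not be symmetric, there is a constant $\kappa\ge1$ with
$|g^{-1}|\le\kappa|g|$ for all $g$. For $z\in G$, let
\begin{align*}
\psi_z(x):=d(x,z)-d(e,z),
\end{align*}
and let $X$ be the closure of $\{\psi_z\mid z\in G\}$ in $\Z^G$. This is a
compact metrisable space with a basis of clopen sets. Every $f\in X$ satisfies
\begin{align}
\label{eqn:lipschitz}
f(x)\le d(x,y)+f(y),\qquad\text{for all $x,y\in G$}.
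\end{align}
The elements of $\bdry:=X\setminus\{\psi_z\mid z\in G\}$ are the
\emph{horofunctions}.

Fix $x\in G$. The condition on $f\in X$ that
\begin{align}
\label{eqn:descent}
f(xs)=f(x)-1,\qquad\text{for some $s\in S$},
\end{align}
is clopen, and $\psi_z$ satisfies it exactly when $z\neq x$. Hence the $\psi_z$
are distinct isolated points of $X$, and every horofunction
satisfies~(\ref{eqn:descent}) at every $x$. We identify $z$ with $\psi_z$.
A closed subset of $X$ that misses $\bdry$ is then a finite subset of $G$.
In particular, given a finite subset of $G$, all but finitely many of the
$\psi_z$ agree on it with some horofunction.

The group acts on $X$ by $(gf)(x):=f(g^{-1}x)-f(g^{-1})$, and
$g\psi_z=\psi_{gz}$. An element $u$ fixes $h$ if and only if
\begin{align}
\label{eqn:stabiliser}
h(ux)=h(u)+h(x),\qquad\text{for all $x\in G$}.
\end{align}
So $h$ is a homomorphism on its stabiliser. This observation is used to study
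finite orbits in~\cite{karlsson} and~\cite{walsh}; we will apply it to infinite
orbits. A \emph{period} of $h$ is an element $u$ of its stabiliser with
$h(u)<0$. Thus $h$ is periodic if and only if it has a period. Translates of
periodic horofunctions are periodic.

A \emph{horoball} is a set
$\{h\le r\}:=\{x\in G\mid h(x)\le r\}$, with $h\in\bdry$ and $r\in\Z$.
The horoballs other than $G$ are precisely the non-empty proper subsets of $G$
that are pointwise limits of balls $\{x\mid d(x,z_n)\le r_n\}$ with
$r_n\to\infty$. Whether or not $G$ itself is counted makes no difference
to~(ii). Replacing $S$ by $S^{-1}$ covers the convention in which distance is
measured from the centre of a ball rather than towards it.

For $f,f'\in X$, we write
\begin{align*}
\|f-f'\|:=\sup(f-f')-\inf(f-f')\in[0,\infty],
\end{align*}
and we write $\|f-f'\|_R$ when the supremum and infimum are taken over $B_R$.
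The quantity $\|f-f'\|$ satisfies the triangle inequality, is lower
semicontinuous, and is invariant under $G$. Moving the centre of a ball has a
bounded effect:
\begin{align}
\label{eqn:centre}
\|\psi_{zy}-\psi_z\|\le |y|+|y^{-1}|,\qquad\text{for all $y,z\in G$}.
\end{align}

\section{Background on Nilpotent Groups}
\label{sec:nilpotent}

Gromov's theorem~\cite{gromov} says that, if $|B_n|$ is bounded by a polynomial
in $n$, then $G$ is virtually nilpotent. In this case, $G$ has a torsion-free
nilpotent normal subgroup $N$ of finite index. Elements of $[N,N]$ are
distorted:
\begin{align}
\label{eqn:distortion}
|c^n|=o(n),\qquad\text{for each $c\in[N,N]$}.
\end{align}

We need the following facts from Mal'cev's theory;
see~\cite[Chapter~II]{raghunathan}. The group $N$ is a cocompact lattice in a
simply connected nilpotent Lie group $\bN$. The exponential map identifies
$\bN$ with its Lie algebra $\lie$, and the group operations are then
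polynomial. In the resulting Zariski topology, $\bN$ is Noetherian and
irreducible, and $N$ is dense. The Zariski closure $\overline L$ of a subgroup
$L$ of $N$ is a connected Lie subgroup, in which $L$ is a cocompact lattice.
In particular, $L$ has finite index in $\overline L\cap N$. Finally, every
homomorphism $L\to\R$ extends to a polynomial homomorphism
$\overline L\to\R$.

\begin{lemma}
\label{lem:core}
Let $L$ be a subgroup of $N$, and let $Y\subset N$ be Zariski dense in $\bN$.
Then there exist a non-empty finite set $Y_0\subset Y$ and an integer $k\ge1$
with the following property. If $v\in N$ and $y^{-1}vy\in L$ for all
$y\in Y_0$, then $L$ contains the normal closure of $v^k$ in $N$.
\end{lemma}
\begin{proof}
By the Noetherian property, the intersection of the sets
$y\overline Ly^{-1}$ over $y\in Y$ equals their intersection over some
non-empty finite subset $Y_0$. Let $v$ be as in the statement. The Zariski
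closed set $\{y\in\bN\mid y^{-1}vy\in\overline L\}$ contains $Y$, and so is all
of $\bN$. Thus all conjugates of $v$ in $N$ lie in $\overline L\cap N$. We may
take $k$ to be the factorial of the index of $L$ in this group.
\end{proof}

\section{Periods and Growth}

For $E\subset G$, let $\alpha(E):=E\cup ES^{-1}$. The map $\alpha$ commutes
with left translations. By~(\ref{eqn:lipschitz}) and~(\ref{eqn:descent}),
\begin{align}
\label{eqn:alpha}
\alpha(\{h\le r\})=\{h\le r+1\},\qquad\text{for $h\in\bdry$ and $r\in\Z$}.
\end{align}
Our first aim is to show that, under~(ii), this map is injective on horoballs.

\begin{lemma}
\label{lem:pockets}
Assume (ii). Then there is an $m\ge1$ such that $\alpha^m(E)$ is a translate
of $E$ for every horoball $E$. Moreover, there is an integer $D\ge1$ such that,
for all $x,z\in G$, some $y\in G$ satisfies $d(y,x)\le D$ and $d(y,z)>d(x,z)$.
\end{lemma}
\begin{proof}
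By~(\ref{eqn:alpha}), $\alpha$ induces a surjection from the finite set of
translation classes of horoballs to itself. This surjection is a permutation,
and we take $m$ to be its order.

Suppose that there is no such $D$. Translating $x$ to the identity and passing
to a limit, we find $f\in X$ with $f\le0$ everywhere. Since $G$ is infinite,
each $\psi_z$ is unbounded above, and so $f$ is a horofunction. The horoballs
$\{f\le0\}=G$ and $\{f\le-1\}\neq G$ are not translates of one another, yet
$\alpha$ maps both to $G$. This is impossible for a permutation.
\end{proof}

\begin{lemma}
\label{lem:subexponential}
If (ii) holds, then $G$ does not have exponential growth.
\end{lemma}
\begin{proof}
Suppose that $\lambda^{-n}|B_n|$ tends to infinity for some $\lambda>1$. For
infinitely many $n$, this quantity exceeds all its earlier values, so that
\begin{align}
\label{eqn:records}
|B_{n-j}|\le\lambda^{-j}|B_n|,\qquad\text{for $0\le j\le n$}.
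\end{align}
Let $\mu_n$ be the uniform probability measure on $B_n\subset X$, and let $\mu$
be a weak limit of $\mu_n$ along a sequence of such $n$. Then $\mu(\bdry)=1$.
There are only countably many horoballs, and so, for some horoball $E$, the
closed set
\begin{align*}
C_E:=\big\{h\in\bdry\mid\{h\le0\}=E\big\}
\end{align*}
has positive measure.

Fix $j\ge1$ and $h\in C_E$. By~(\ref{eqn:descent}), there is an $x$ with
$h(x)=-jD$. The finite set $Q:=\{y\mid d(y,x)\le jD\}$ is contained in $E$,
by~(\ref{eqn:lipschitz}). Therefore the clopen set
$U:=\{f\in X\mid\text{$f\le0$ on $Q$}\}$ contains $C_E$.

Let $z\in U\cap B_n$. Applying Lemma~\ref{lem:pockets} $j$ times, we find
$y\in Q$ with $d(y,z)\ge d(x,z)+j$. But $\psi_z(y)\le0$, and so $d(y,z)\le n$.
Hence $x^{-1}z\in B_{n-j}$. It follows from~(\ref{eqn:records}) that
$\mu_n(U)\le\lambda^{-j}$ along our sequence. So
$\mu(C_E)\le\mu(U)\le\lambda^{-j}$. Since $j$ is arbitrary, we have a
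contradiction.
\end{proof}

\begin{prop}
\label{prop:equivalence}
Conditions (ii) and (iii) are equivalent.
\end{prop}
\begin{proof}
If $u$ is a period of $h$, then $u\{h\le r\}=\{h\le r+h(u)\}$. So each orbit of
periodic horofunctions contributes finitely many classes of horoballs, and
(iii) implies (ii).

Assume (ii), and let $m$ be as in Lemma~\ref{lem:pockets}. Suppose that two
distinct horoballs have the same image $E$ under $\alpha^m$. We can write them
as $uE$ and $vE$, with $u,v\in G$. If each of $w_1,\dots,w_n$ is either $u$ or
$v$, then
\begin{align*}
\alpha^{m(n-1)}(w_1\cdots w_nE)=w_1E.
\end{align*}
So, for a given $n$, the product $w_1\cdots w_n$ determines $w_1$, and hence,
by induction, all the factors. We get $2^n$ distinct products, contrary to
Lemma~\ref{lem:subexponential}. Thus $\alpha$ is injective on horoballs.

Now suppose that $\{h\le r\}=g\{h'\le0\}$, with $h$ and $h'$ in $\bdry$.
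By~(\ref{eqn:alpha}), we have $\{h\le r+j\}=g\{h'\le j\}$ for all $j\ge0$, and
by injectivity the same holds for $j<0$. In other words,
\begin{align*}
h(gx)=h'(x)+r,\qquad\text{for all $x\in G$}.
\end{align*}
Taking $r=0$, we see that the translation class of $\{h\le0\}$ determines the
orbit of $h$, and so there are finitely many orbits. Also, $\{h\le-m\}$ is a
translate of $\{h\le0\}$. Taking $h'=h$ and $r=-m$, we obtain a period of $h$.
\end{proof}

A period of $h$ shortens every group element that is close enough to $h$.
This is the source of polynomial growth.

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Call a subset $O$ of $X$ \emph{small} if $|O\cap B_n|$ is bounded by a
polynomial in $n$. Translates and finite unions of small sets are small. Let
$\Sigma$ be the complement of the union of all small open sets. It is a closed
invariant subset of $\bdry$, and every compact set disjoint from it is small.
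By Gromov's theorem, it suffices to show that $\Sigma$ is empty.

Suppose it is not. By hypothesis, $\Sigma$ is the union of the countably many
closed sets
\begin{align*}
\Sigma_u:=\{h\in\Sigma\mid\text{$uh=h$ and $h(u)<0$}\},\qquad u\in G.
\end{align*}
By Baire's theorem, there exist $u\in G$ and a clopen set $O\subset X$ such
that $O\cap\Sigma$ is non-empty and contained in $\Sigma_u$. Shrinking $O$, we
may assume that $f(u)<0$ for all $f\in O$.

Consider the compact set $O':=u^{-1}O\setminus O$. If
$f\in\Sigma\cap u^{-1}O$, then $uf$ lies in $O\cap\Sigma$ and so is fixed by
$u$. This gives $f=uf\in O$. Therefore $O'$ misses $\Sigma$, and is small.

For $z\in O\cap G$, we have $|u^{-1}z|-|z|=\psi_z(u)<0$. So, if
$z\in O\cap B_n$, the sequence $z,u^{-1}z,u^{-2}z,\dots$ leaves $O$ after at
most $n$ steps, and its first term outside $O$ lies in $O'\cap B_n$. Hence
$|O\cap B_n|\le n|O'\cap B_n|$. We conclude that $O$ is small, which is
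impossible since it meets $\Sigma$.
\end{proof}

\section{Stabilisers and Normal Subgroups}

Throughout this section and the next, we assume that (iii) holds. By
Theorem~\ref{thm:periodic}, we may fix $N$ and $\bN$ as in
Section~\ref{sec:nilpotent}. Note that $\bdry$ is countable.

For horofunctions $f$ and $h$, write $f\preceq h$ if $\|f-f'\|<\infty$ for some
$f'$ in the orbit closure $\closure(Gh)$. This relation depends only on the
orbits of $f$ and $h$. It is also transitive. Indeed, suppose that $g_nh$
converges to $f'$ and that $\|h-h'\|<\infty$. Then every limit point of
$g_nh'$ is at finite distance from $f'$, and lies in every closed invariant set
containing $h'$.

We call $h$ \emph{extremal} if it is maximal for this preorder and, among the
horofunctions equivalent to it, has an orbit closure that is minimal under
inclusion. Translates of extremal horofunctions are extremal. Since there are
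finitely many orbits, every horofunction $f$ satisfies $f\preceq h$ for some
extremal $h$.

\begin{lemma}
\label{lem:extremal}
Let $h$ be extremal. Then there are constants $C$ and $R$ such that the
following hold for every horofunction $f$:
\begin{itemize}
\item[(a)] if $\|f-h\|<\infty$ and $g_nh$ converges to $f$, then $g_nh=f$ for
large $n$;
\item[(b)] if $h\preceq f$, then $\|f-gh\|\le C$ for some $g\in G$;
\item[(c)] if $\|f-h\|_R\le C$, then $\|f-h\|<\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $f'\in\closure(Gh)$ satisfy $h\preceq f'$. Then $f'$ is equivalent to $h$,
and so $\closure(Gf')=\closure(Gh)$ by minimality. This countable compact space
has an isolated point, which must belong to both of the dense orbits $Gf'$ and
$Gh$. Thus $f'$ lies in $Gh$ and is isolated in $\closure(Gh)$. In particular,
(a) holds.

If $h\preceq f$, then $f\preceq h$ by maximality, and so $\|f-f'\|<\infty$ for
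some $f'\in\closure(Gh)$. We have $h\preceq f\preceq f'$, and hence $f'\in Gh$.
This proves (b) with a constant depending on the orbit of $f$. Let $C$ be the
largest of these finitely many constants.

Suppose that (c) fails for every $R$. Then there are horofunctions $f_n$ with
$\|f_n-h\|_n\le C$ and $\|f_n-h\|=\infty$. Passing to a subsequence, we may
assume that they lie in a single orbit and converge. Their limit is within $C$
of $h$, and so $h\preceq f_n$. By (b), there are elements $g_n$ with
$\|f_n-g_nh\|\le C$. Along a further subsequence, $g_nh$ converges to some $f'$
with $\|f'-h\|\le2C$. By (a), eventually $g_nh=f'$. But then
$\|f_n-h\|\le3C$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:cosets}
Let $h$ be extremal, with stabiliser $H$, and let $C$ and $R$ be as above.
Define the clopen set $O:=\{f\in X\mid\|f-h\|_R\le C\}$. Then there is a finite
set $F\subset G$ such that every $z\in O\cap G$ can be written
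\begin{align*}
z=\eta t,\qquad\text{with $\eta\in H$, $t\in F$, and $h(\eta)=|t|-|z|$}.
\end{align*}
\end{lemma}
\begin{proof}
Let $f\in O\cap\bdry$, and let $u$ be a period of $f$. By
Lemma~\ref{lem:extremal}(c), the distance $\|f-h\|$ is finite. Since $u$ fixes
$f$, we have $\|u^nh-h\|\le2\|f-h\|$ for all $n$. By
Lemma~\ref{lem:extremal}(a), a convergent subsequence of $(u^nh)$ is eventually
constant. So, after replacing $u$ by a positive power, we have $u\in H$. On the
cyclic group generated by $u$, both $f$ and $h$ are homomorphisms, and their
difference is bounded. Hence $h(u)=f(u)<0$.

It follows that the open sets
\begin{align*}
\{f'\in X\mid\text{$u^{-1}f'\in O$ and $f'(u)=h(u)$}\},
\end{align*}
as $u$ ranges over the periods of $h$, cover $O\cap\bdry$. Let $F$ be the part
of $O$ that they do not cover. It is closed and misses $\bdry$, and so is a
finite subset of $G$. For each $z\in(O\cap G)\setminus F$, there is a $u\in H$
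with $u^{-1}z\in O$ and $|u^{-1}z|=|z|+h(u)<|z|$. The lemma follows by
induction on $|z|$.
\end{proof}

The set $F$ does not change when we move the centre of the balls. This forces
the stabiliser to contain a normal subgroup of $N$.

\begin{prop}
\label{prop:normal}
Let $h$ be extremal. Then $h$ is fixed by a normal subgroup $M$ of $N$ on which
$h$ does not vanish identically.
\end{prop}
\begin{proof}
Let $H$, $O$, and $F$ be as in Lemma~\ref{lem:cosets}. Take a sequence $z_n$ in
$G$ converging to $h$ and lying in a single coset of $N$. By a diagonal
argument, we may assume that, for each $y\in N$, the sequence $z_ny$ converges
to a horofunction $f_y$. By~(\ref{eqn:centre}), we have $\|f_y-h\|<\infty$, and
so $h\preceq f_y$. Lemma~\ref{lem:extremal}(b) gives $g_y\in G$ with
$g_y^{-1}f_y\in O$. Since $O$ is open, Lemma~\ref{lem:cosets} applies to
$g_y^{-1}z_ny$ for large $n$. After a second diagonal extraction, there are
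elements $t_y\in F$ such that, for each $y\in N$ and all large enough $n$,
\begin{align*}
g_y^{-1}z_ny=\eta_{n,y}t_y,\qquad\text{with $\eta_{n,y}\in H$},
\end{align*}
and such that $h(\eta_{n,y})$ tends to $-\infty$ as $n$ tends to infinity.

Since $F$ is finite and $\bN$ is irreducible, there is a $t\in F$ for which
$Y:=\{y\in N\mid t_y=t\}$ is Zariski dense. Apply Lemma~\ref{lem:core} to $Y$
and $L:=t^{-1}Ht\cap N$ to get $Y_0$ and $k$. Choose $m$ large, then $n$ much
larger, and let $v:=z_m^{-1}z_n\in N$. For every $y\in Y_0$, we have
\begin{align*}
y^{-1}vy=t^{-1}\eta_{m,y}^{-1}\eta_{n,y}t\in L
\qquad\text{and}\qquad
h(\eta_{m,y}^{-1}\eta_{n,y})<0.
\end{align*}
So the normal closure $M'$ of $v^k$ in $N$ lies in $L$. The subgroup
$M:=tM't^{-1}$ is normal in $N$ and lies in $H$. For $y\in Y_0$, it contains
$(\eta_{m,y}^{-1}\eta_{n,y})^k$, on which $h$ is negative.
\end{proof}

\section{The Topological Obstruction}

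Fix a relatively compact Borel set $\Omega\subset\bN$, containing the identity,
such that every $x\in\bN$ can be written uniquely as $x=\fl{x}\omega$, with
$\fl{x}\in N$ and $\omega\in\Omega$. Observe that
$\fl{\gamma x}=\gamma\fl{x}$ for $\gamma\in N$, and that $\fl{\cdot}$ takes
finitely many values on each compact set.

\begin{lemma}
\label{lem:drift}
There exist a finite set $\mathcal W\subset\lie$ and a constant $K$ such that,
for each horofunction $f$, some $W\in\mathcal W$ satisfies
\begin{align}
\label{eqn:drift}
\big|f(\fl{x\exp(sW)x'})-f(\fl{xx'})+s\big|\le K,
\end{align}
for all $x,x'\in\bN$ and $s\in\R$.
\end{lemma}
\begin{proof}
There are finitely many $N$-orbits in $\bdry$, so it suffices to find $W$ and
$K$ that work throughout one of them, say $Nf_0$. Choose an extremal $h$ and
$f'\in\closure(Gh)$ with $\|f_0-f'\|<\infty$. Since $N$ has finite index, we
may replace $h$ by a translate so that $f'\in\closure(Nh)$. Let $M$ be given by
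Proposition~\ref{prop:normal}, and let $\chi$ be the restriction of $h$ to $M$.
It is a non-zero homomorphism.

For $c\in M\cap[N,N]$, we have $n|\chi(c)|=|h(c^n)|\le\kappa|c^n|$, and so
$\chi(c)=0$ by~(\ref{eqn:distortion}). Thus $\chi$ is invariant under
conjugation by $N$. Using~(\ref{eqn:stabiliser}), we get
\begin{align*}
h(\gamma\mu)=h(\gamma\mu\gamma^{-1}\cdot\gamma)=h(\gamma)+\chi(\mu),
\qquad\text{for $\gamma\in N$ and $\mu\in M$}.
\end{align*}
This identity passes to the $N$-translates of $h$ and to their limits. Hence,
for every $f\in Nf_0$,
\begin{align}
\label{eqn:coarse}
|f(\gamma\mu)-f(\gamma)-\chi(\mu)|\le\|f_0-f'\|,
\qquad\text{for $\gamma\in N$ and $\mu\in M$}.
\end{align}

Extend $\chi$ to $\overline M$. By Zariski density, $\overline M$ is normal in
$\bN$ and $\chi$ is invariant under conjugation by $\bN$. Choose $W$ in the Lie
algebra of $\overline M$ such that $\chi(\exp(sW))=-s$.

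Given $x$, $x'$, and $s$, write $xx'=\gamma\omega$, with $\gamma:=\fl{xx'}$.
Then $x\exp(sW)x'=\gamma\nu\omega$, where $\nu$ is a conjugate of $\exp(sW)$.
Since $M$ is cocompact in $\overline M$, we can write $\nu=\mu\omega'$, with
$\mu\in M$ and $\omega'$ in a fixed compact subset of $\overline M$. So
$\chi(\mu)+s$ is uniformly bounded, and
\begin{align*}
\fl{x\exp(sW)x'}=\gamma\mu\fl{\omega'\omega},
\end{align*}
where the last factor lies in a fixed finite set. The conclusion now follows
from~(\ref{eqn:lipschitz}) and~(\ref{eqn:coarse}).
\end{proof}

The next lemma is a form of the classical argument that a sphere in the
Heisenberg group has a characteristic point.

\begin{lemma}
\label{lem:degree}
Let $V_1,\dots,V_p$ be a smooth frame on $\R^p$, with $p\ge2$, and let
$\Phi:\R^p\to\R$ be a smooth function tending to $+\infty$ at infinity. Then
the set where $V_1\Phi,\dots,V_{p-1}\Phi$ all vanish is unbounded.
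\end{lemma}
\begin{proof}
Otherwise, for large $r$, these functions have no common zero in
$\{\Phi\ge r\}$. In particular, $\Phi$ has no critical point there. So
$\Delta:=\{\Phi\le r\}$ is a compact manifold with boundary, and the gradient
flow makes it a deformation retract of $\R^p$. Its Euler characteristic is
therefore $1$. The vector field $\sum_i(V_i\Phi)V_i$ points outwards along
$\partial\Delta$. By the Poincar\'e--Hopf theorem~\cite[\S6]{milnor}, the map
from $\partial\Delta$ to the unit sphere obtained by normalising
$(V_1\Phi,\dots,V_p\Phi)$ has degree $\pm1$. But this map omits
$(0,\dots,0,1)$, and so has degree zero.
\end{proof}

\begin{prop}
\label{prop:abelian}
If (iii) holds, then $N$ is abelian.
\end{prop}
\begin{proof}
Suppose it is not. Then $[N,N]$ contains a non-trivial element $c$ that is
central in $N$, and hence in $\bN$. Let $Z:=\log c$, and choose a basis$V_1,\dots,V_p$ of $\lie$ with $V_p=Z$. We regard the elements of $\lie$ as
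left-invariant vector fields. Let $\mathcal W$ and $K$ be as in
Lemma~\ref{lem:drift}, and let $A\ge1$ bound the absolute values of the
$Z$-coordinates of the elements of $\mathcal W$. We will smooth the word length
in two stages, so as to contradict Lemma~\ref{lem:degree}.

Let $\ell(x):=d(\fl{x},e)$ for $x\in\bN$. This function tends to infinity at
infinity, and $|\ell(xy)-\ell(x)|$ is bounded uniformly in $x$ when $y$ ranges
over a compact set. By~(\ref{eqn:distortion}), there is an integer $\tau\ge1$
with $\kappa|c^\tau|\le\tau/(4A)$. Define
\begin{align*}
\ell_1(x):=\frac1\tau\int_0^\tau\ell(x\exp(sZ))\,ds.
\end{align*}
Then $|\ell_1-\ell|\le K_1$ for some constant $K_1$. Since $c$ is central, we
have $|\ell(xc^\tau)-\ell(x)|\le\kappa|c^\tau|$, and therefore
\begin{align}
\label{eqn:vertical}
|\ell_1(x\exp(sZ))-\ell_1(x)|\le\frac{|s|}{4A}.
\end{align}

Choose $\epsilon>0$ with $(K+K_1)\epsilon\le1/2$. For a smooth compactly
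supported function $\phi$ on $\bN$, let $\phi_W(x)$ denote the derivative of
$\phi(\exp(-sW)x)$ at $s=0$. Its integral with respect to Haar measure is zero.
We may choose $\phi$ to be a probability density with
\begin{align*}
\int|\phi_W|\le\epsilon,\qquad\text{for all $W\in\mathcal W$}.
\end{align*}
To see this, take $\phi=\rho*\beta$, where $\rho$ is a fixed smooth compactly
supported probability density and $\beta$ is the normalised indicator of a
compact left F\o lner set of the amenable group $\bN$. Then
$\phi_W=\rho_W*\beta$. Since $\rho_W$ has integral zero, this tends to zero in
$L^1$ along a F\o lner sequence.

Now let
\begin{align*}
\Phi(w):=\int\ell_1(wx)\phi(x)\,dx.
\end{align*}
This function is smooth and tends to infinity at infinity. Since $Z$ is
central, (\ref{eqn:vertical}) gives $|Z\Phi|\le1/(4A)$. Also,
\begin{align}
\label{eqn:derivative}
W\Phi(w)=\int\ell_1(wx)\phi_W(x)\,dx.
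\end{align}

Write $w=\gamma\omega$, with $\gamma:=\fl{w}$. We have
$\ell(wx)-\ell(\gamma)=\psi_{\gamma^{-1}}(\fl{\omega x})$. For $x$ in the
support of $\phi$, the element $\fl{\omega x}$ lies in a fixed finite set. So,
for every $w$ outside some compact set, there is a horofunction $f$ such that
\begin{align*}
\ell(wx)-\ell(\gamma)=\theta(x):=f(\fl{\omega x})
\end{align*}
on the support of $\phi$. Let $W\in\mathcal W$ satisfy~(\ref{eqn:drift}) for
this $f$. Thus $|\theta(\exp(sW)x)-\theta(x)+s|\le K$ for all $x\in\bN$ and
$s\in\R$. Consider the function
\begin{align*}
\Theta(s):=\int\theta(\exp(sW)x)\phi(x)\,dx,
\quad\text{for which}\quad
\Theta'(s)=\int\theta(\exp(sW)x)\phi_W(x)\,dx.
\end{align*}
For all $s$, we have
\begin{align*}
|\Theta(s)-\Theta(0)+s|\le K
\qquad\text{and}\qquad
|\Theta'(s)-\Theta'(0)|\le K\epsilon.
\end{align*}
Letting $s$ tend to infinity, we deduce that $|\Theta'(0)+1|\le K\epsilon$.
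By~(\ref{eqn:derivative}), $W\Phi(w)$ differs from $\Theta'(0)$ by at most
$K_1\epsilon$. Hence $W\Phi(w)\le-1/2$.

If $V_1\Phi,\dots,V_{p-1}\Phi$ all vanished at $w$, we would have
$|W\Phi(w)|\le A|Z\Phi(w)|\le1/4$. So their common zeros lie in a compact set,
contradicting Lemma~\ref{lem:degree}.
\end{proof}

\section{Virtually Abelian Groups}

It remains to show that (i) implies (iii). We use the piecewise affine nature
of word length in a virtually abelian group, which goes back to
Benson~\cite{benson}. It is convenient to derive it from Presburger arithmetic,
the first-order theory of $(\Z,+,\le)$. We need three standard facts. The
letter counts of the words of a regular language form a definable
set~\cite{parikh,gs}. Every definable set is a Boolean combination of linear
inequalities and congruences. The domain of a definable function can be
partitioned into finitely many definable sets, on each of which the function is
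affine with rational coefficients; this holds because its graph is
semilinear~\cite{gs}.

\begin{prop}
\label{prop:converse}
If $G$ is virtually abelian, then (iii) holds.
\end{prop}
\begin{proof}
Let $\Z^r$ be a normal subgroup of finite index in $G$, and let $T$ be a set of
coset representatives containing $e$. For $t,t'\in T$ and $a\in\Z^r$, let
$\lambda_{t',t}(a):=d(t',at)$. Then
\begin{align*}
\psi_{at}(bt')=\lambda_{t',t}(a-b)-\lambda_{e,t}(a),
\qquad\text{for $a,b\in\Z^r$}.
\end{align*}

Form a finite directed graph on $T$, with an edge from $t_1$ to $t_2$ labelled
$a$ whenever $t_1s=at_2$ for some $s\in S$. Then $\lambda_{t',t}(a)$ is the
least length of a path from $t'$ to $t$ whose labels sum to $a$. So each
$\lambda_{t',t}$ is definable. Consequently, there exist an integer $q\ge1$ and
a finite set $\mathcal F$ of rational affine forms with the following property.
Define a \emph{cell} by prescribing the residue of $a$ modulo $q$ and the sign
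at $a$ of each form in $\mathcal F$. Then each $\lambda_{t',t}$ agrees on each
cell with a rational affine function. Fix these finitely many functions. Let
$\mathcal L$ consist of the linear parts of their pairwise differences and the
linear parts of the forms in $\mathcal F$.

Let $h$ be the limit of a sequence $a_nt$ tending to infinity. Passing to a
subsequence, we may assume that $a_n$ is constant modulo $q$, and that each
form in $\mathcal L$ is constant along $(a_n)$ or tends to $\pm\infty$.
Replacing $h$ by its translate under $-a_1$, we may assume that
$a_n\in q\Z^r$, and that each form in $\mathcal L$ vanishes along $(a_n)$,
tends to $+\infty$, or tends to $-\infty$. By the \emph{type} of such a
sequence we mean $t$, together with the record of which alternative holds for
each form. There are finitely many types.

For fixed $b$, the cell containing $a_n-b$ is eventually constant, and depends
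only on $b$ and the type. Let $\sigma$ be the affine function giving
$\lambda_{t',t}$ on this cell, and let $\sigma_0$ be the one giving
$\lambda_{e,t}$ on the cell that eventually contains $a_n$. Then
\begin{align*}
h(bt')=\lim_{n\to\infty}\big(\sigma(a_n-b)-\sigma_0(a_n)\big).
\end{align*}
Since the limit is finite, the linear part of $\sigma-\sigma_0$ is bounded
along $(a_n)$, and so vanishes there. Hence $h(bt')=\sigma(-b)-\sigma_0(0)$.
So the type determines $h$, and there are finitely many orbits.

For fixed $k$, the sequences $(a_n\pm a_k)_n$ have the same type as $(a_n)$.
Therefore $a_k$ fixes $h$, and
\begin{align*}
h(a_k)=\lim_{n\to\infty}\big(\sigma_0(a_n-a_k)-\sigma_0(a_n)\big)
      =\sigma_0(0)-\sigma_0(a_k).
\end{align*}
For large $k$, this equals $\sigma_0(0)-|a_kt|$, which is negative. So $h$ is
periodic.
\end{proof}

Theorem~\ref{thm:main} now follows from Propositions~\ref{prop:equivalence},
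\ref{prop:abelian}, and~\ref{prop:converse}. We close with two examples showing
that natural weakenings of condition~(ii) do not suffice.

\medskip
\textbf{Example 1.}
One cannot restrict attention to the sublevel sets of Busemann points, that is,
of limits of geodesic rays. Consider the discrete Heisenberg group with its
standard generators $a^{\pm1}$ and $b^{\pm1}$. By Walsh's
classification~\cite[Section~5]{walsh}, the Busemann points consist of four
non-zero homomorphisms to $\Z$, together with the translates of the limits of
the four rays $n\mapsto a^{\pm n}$ and $n\mapsto b^{\pm n}$. These form eight
orbits, and all of them are periodic. So their sublevel sets fall into finitely
many translation classes, although the group is not virtually abelian.

\medskip
\textbf{Example 2.}
One cannot replace translations by arbitrary graph automorphisms. The standard
Cayley graph of a non-abelian free group is a regular tree, and its
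automorphism group acts transitively on the horoballs.

\begin{thebibliography}{99}

\bibitem{benson}
M.~Benson.
Growth series of finite extensions of $\Z^n$ are rational.
\emph{Invent. Math.}, 73:251--269, 1983.

\bibitem{bry}
C.~Bodart, L.~Ron-George, and A.~Yadin.
Groups with a finite Busemann boundary are virtually cyclic.
arXiv:2511.20495, 2025.

\bibitem{bt}
C.~Bodart and K.~Tashiro.
Horofunctions on the Heisenberg and Cartan groups.
arXiv:2407.11943, 2024.

\bibitem{develin}
M.~Develin.
Cayley compactifications of abelian groups.
\emph{Ann. Comb.}, 6:295--312, 2002.

\bibitem{em}
J.~Epperlein and T.~Meyerovitch.
Iterated Minkowski sums, horoballs and north-south dynamics.
arXiv:2009.09221, 2020.

\bibitem{gs}
S.~Ginsburg and E.~H. Spanier.
Semigroups, Presburger formulas, and languages.
\emph{Pacific J. Math.}, 16:285--296, 1966.

\bibitem{gromov}
M.~Gromov.
Groups of polynomial growth and expanding maps.
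\emph{Inst. Hautes \'Etudes Sci. Publ. Math.}, 53:53--73, 1981.

\bibitem{karlsson}
A.~Karlsson.
Ergodic theorems for noncommuting random products.
Lecture notes, 2008.

\bibitem{milnor}
J.~Milnor.
\emph{Topology from the Differentiable Viewpoint}.
University Press of Virginia, 1965.

\bibitem{parikh}
R.~J. Parikh.
On context-free languages.
\emph{J. Assoc. Comput. Mach.}, 13:570--581, 1966.

\bibitem{raghunathan}
M.~S. Raghunathan.
\emph{Discrete Subgroups of Lie Groups}.
Springer, 1972.

\bibitem{rieffel}
M.~A. Rieffel.
Group $C^*$-algebras as compact quantum metric spaces.
\emph{Doc. Math.}, 7:605--651, 2002.

\bibitem{ry}
L.~Ron-George and A.~Yadin.
Detecting virtual homomorphisms via Banach metrics.
arXiv:2408.11543, 2024.

\bibitem{ty}
M.~C.~H. Tointon and A.~Yadin.
Horofunctions on graphs of linear growth.
arXiv:1608.03727, 2016.

\bibitem{walsh}
C.~Walsh.
The action of a nilpotent group on its horofunction boundary has finite orbits.
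\emph{Groups Geom. Dyn.}, 5:189--206, 2011.

\end{thebibliography}

\end{document}
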